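# Density-matrix spectra for finite transverse Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-chain density matrix of the open transverse Ising chain is treated at finite length $L$. Its single-particle levels follow exactly from a Cauchy matrix. We prove that the number of levels below a given energy equals an explicit elliptic expression up to an absolute constant, for all even lengths, all couplings and all energies. Away from criticality, the equidistant corner transfer matrix spectrum holds with exponential accuracy for the first $(1-k)I(k)L/\pi$ levels, and it fails beyond this point.

## 1 Introduction

The accuracy of the density-matrix renormalization group (DMRG) [1] is governed by the eigenvalues of the reduced density matrix $\varrho_1$ of one half of the system. Peschel, Kaulke and Legeza [2] obtained these eigenvalues for two integrable chains from Baxter's corner transfer matrices (CTM's) [3]. For the transverse Ising chain

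$$H=-\sum_{n=1}^{L}\sigma^x_n-\lambda\sum_{n=1}^{L-1}\sigma^z_n\sigma^z_{n+1}\tag{1}$$

one has $\varrho_1\propto\exp(-\sum_j\varepsilon_jc_j^\dagger c_j)$, and their result for the levels is

$$\varepsilon_j^{\rm CTM}=\begin{cases}(2j+1)\,\varepsilon,&\lambda<1,\\ 2j\,\varepsilon,&\lambda>1,\end{cases}\qquad \varepsilon=\pi\frac{I(k')}{I(k)}.\tag{2}$$

Here $k=\min(\lambda,1/\lambda)$, $k'=\sqrt{1-k^2}$, and $I$ is the complete elliptic integral of the first kind. Formula (2) refers to $L=\infty$. For finite chains it was checked numerically. The range of levels for which it holds was left open, as was the critical case.

Later work extended (2) to the infinite $XY$ chain [4,5]. For finite subsystems, detailed analytical results exist mainly at criticality. There one can use Slepian's commuting operator [6], and non-asymptotic bounds are known for the related prolate matrices [7]. Eisler and Peschel [8] found a commuting operator for the finite critical chain. They described the low levels by a rescaled form of Slepian's formula and studied the high ones numerically. Off criticality, Eisler, Di Giulio, Tonni and Peschel [9] studied finite intervals of oscillator and dimerized chains with high-precision numerics. They saw the levels follow the CTM line at first and then depart from it.

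Here we determine the finite-size spectrum of (1) with an error that is uniform in all parameters. No commuting operator is needed. We reduce the problem to a Cauchy matrix and bound its eigenvalues with rational test functions.

Several ideas come from approximation theory. Rational functions give upper bounds on singular values of Cauchy matrices [10]. Extremal problems on discrete sets lead to constrained equilibrium measures, as shown by Rakhmanov for polynomials [11] and, at the level of exponential rates, by Beckermann and Gryson for rational functions [12]. Writing such a measure as a superposition of equilibrium measures follows Buyarov and Rakhmanov [13].

Section 2 gives the relation to Cauchy matrices and Section 3 states the results. They are proved in Sections 4 and 5, and the conclusion discusses what remains open.

## 2 Density matrices and Cauchy matrices

Let $L=2M$, and let $\varrho_1$ refer to the first $M$ spins in the ground state. In this section the fields $h_n>0$ and couplings $\lambda_n>0$ may vary along the chain, provided they are mirror symmetric.

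Let $J$ be the symmetric tridiagonal matrix of size $2L$ with zero diagonal and off-diagonal elements $h_1,\lambda_1,h_2,\dots,h_L$. We use the standard free-fermion result [14; 8, Appendix A] that the upper left $L\times L$ block of $\operatorname{sign}J$ has the eigenvalues $\pm\tanh(\varepsilon_j/2)$, where $0\le\varepsilon_0\le\dots\le\varepsilon_{M-1}$. The positive eigenvalues $x_1>\dots>x_L$ of $J$ will be called *nodes*. Define

$$\Gamma_{il}=\frac{\gamma_i\gamma_l}{x_i+x_l},\qquad \gamma_i=\Big(2x_i\prod_{l\ne i}r_{il}\Big)^{1/2},\qquad r_{il}=\Big|\frac{x_i+x_l}{x_i-x_l}\Big|.$$

This matrix is positive definite and does not change when all nodes are rescaled.

**Theorem 1.** *The eigenvalues of $\Gamma$ are $e^{\pm\varepsilon_j/2}$, $j=0,\dots,M-1$.*

*Proof.* The reflection splits $J$ into $J_\pm=J_0\pm\lambda_M\mathbf e\mathbf e^T$, where $J_0$ is the left block and $\mathbf e$ is its last unit vector. The eigenvectors of $J$ alternate in parity (see e.g. [15]). Hence $J_+$ has the eigenvalues $(-1)^{i-1}x_i$ and $J_-$ has their negatives.

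With $\Sigma={\rm diag}((-1)^n)$ one has $\Sigma J_+\Sigma=-J_-$. If $P_+$ is the positive spectral projector of $J_+$, the block of $\operatorname{sign}J$ is therefore

$$\tfrac12(\operatorname{sign}J_++\operatorname{sign}J_-)=P_+-\Sigma P_+\Sigma .$$

Its eigenvalues are $\pm$ the sines of the principal angles between the ranges of these two projectors. The cosines $1/\cosh(\varepsilon_j/2)$ are thus the singular values of the overlap matrix

$$\psi_i\cdot\Sigma\psi_l=\frac{2\lambda_M(\psi_i\cdot\mathbf e)(\psi_l\cdot\mathbf e)}{x_i+x_l},\qquad i,l\ \text{odd}.\tag{3}$$

Here $\psi_i$ is the normalized eigenvector of $J_+$ for $x_i$, and (3) follows by evaluating $\psi_i\cdot(J_+-J_-)\Sigma\psi_l$. Taking residues in

$$\frac{\det(z-J_-)}{\det(z-J_+)}=1+2\lambda_M\,\mathbf e\cdot(z-J_+)^{-1}\mathbf e$$

gives

$$2\lambda_M(\psi_i\cdot\mathbf e)^2=2x_i\prod_{l\ {\rm odd},\,l\ne i}r_{il}\Big/\prod_{l\ \rm even}r_{il}.$$

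By Cauchy's formula, the inverse of any matrix $1/(x_i+x_l)$ with distinct positive nodes is $a_ia_l/(x_i+x_l)$, where $a_i=\prod_l(x_i+x_l)/\prod_{l\ne i}(x_i-x_l)$. Applied to the odd nodes, this shows that (3) is the inverse of the odd–odd block $\Gamma_{oo}$, up to conjugation with a diagonal matrix of signs. So $\Gamma_{oo}$ has the eigenvalues $\cosh(\varepsilon_j/2)$. Exchanging $J_+$ and $J_-$ gives the same for $\Gamma_{ee}$.

Applied to all nodes, Cauchy's formula gives

$$\Gamma^{-1}=S\,\Gamma S,\qquad S={\rm diag}((-1)^i).\tag{4}$$

Hence the spectrum of $\Gamma$ is invariant under inversion, and $\Gamma+\Gamma^{-1}=2(\Gamma_{oo}\oplus\Gamma_{ee})$. The assertion follows. ∎

The eigenvalues of $\Gamma$ can be located by an inertia argument of the kind used in Pick interpolation. For a list $Y$ of positive numbers put $B_Y(z)=\prod_{y\in Y}(z-y)/(z+y)$.

**Lemma 1.** *Let $B=\pm B_Y/B_{Y'}$, where $Y$ has $Z$ and $Y'$ has $P$ entries, and let $\mu>0$.*

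*(a) If $0\le(-1)^iB(x_i)\le\mu$ at all but $X$ nodes, then at most $Z+X$ eigenvalues of $\Gamma$ exceed $\mu$.*

*(b) If $\mu\le(-1)^iB(x_i)<\infty$ at all but $X$ nodes, then at most $P+X$ eigenvalues lie below $\mu$.*

*Nodes which occur in both $Y$ and $Y'$ need not be counted in $X$.*

*Proof.* Cancelling a common factor lowers $Z$ and $P$ by one, which accounts for the last remark. So we may assume that $Y$ and $Y'$ are disjoint.

Let $D$ be diagonal, with $D_i=\mu$ at the $X$ exceptional nodes and $D_i=(-1)^iB(x_i)$ otherwise. By (4), the elements of $\Pi=\Gamma-D\Gamma^{-1}D$ between the other nodes are

$$\gamma_i\gamma_l\,\frac{1-B(x_i)B(x_l)}{x_i+x_l}=\gamma_i\gamma_l\,\frac{\mathcal K_Y(x_i,x_l)-\mathcal K_{Y'}(x_i,x_l)}{B_{Y'}(x_i)B_{Y'}(x_l)},$$

where $\mathcal K_Y(x,x')=(1-B_Y(x)B_Y(x'))/(x+x')$. For a single factor this kernel is $2y/((x+y)(x'+y))$. By telescoping, $\mathcal K_Y$ is positive semidefinite of rank at most $Z$, and similarly for $\mathcal K_{Y'}$. Thus $\Pi$ has at most $Z+X$ positive and $P+X$ negative eigenvalues.

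The matrix $\left(\begin{smallmatrix}\Gamma&D\\D&\Gamma\end{smallmatrix}\right)$ is congruent both to $\Gamma\oplus\Pi$ and to $(\Gamma+D)\oplus(\Gamma-D)$. Since $\Gamma$ and $\Gamma+D$ are positive, $\Gamma-D$ has the same inertia as $\Pi$. Now use $D\le\mu$ in case (a) and $D\ge\mu$ in case (b). ∎

## 3 Analytical results

We return to the homogeneous chain (1). Write $I'(r)=I(\sqrt{1-r^2})$ and

$$a=\frac{|1-\lambda|}{1+\lambda}=\frac{1-k}{1+k}.$$

Landen's transformation gives $I(a)=\frac12(1+k)I(k')$ and $I'(a)=(1+k)I(k)$. Let $\nu$ be the measure on $[a,\infty)$ with

$$\nu[a,r]=\frac2\pi\int_0^{\pi/2}\sqrt{r^2\cos^2\phi+a^2\sin^2\phi}\;d\phi .\tag{5}$$

It has an atom of mass $a$ at $r=a$ and a positive density beyond it.

An *initial piece* $\nu_1$ of $\nu$ is one of the following:

- a part $x_0\delta_a$ of the atom, with $x_0\le a$, in which case we put $c=a$;
- the restriction of $\nu$ to $[a,c]$, with $a<c\le1$.

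As $\nu_1$ runs through these pieces, the equations

$$u=4\int I(r)\,d\nu_1(r),\qquad f(u)=\frac1\pi\int I'(r)\,d\nu_1(r)\tag{6}$$

define a function $f$ on an interval $[0,u_{\max}]$. We will see that $f(u_{\max})=1/2$, and we put $f=1/2$ for larger $u$. The slope is $I'(c)/(4\pi I(c))$, so $f$ is concave.

**Theorem 2.** *Let $N(E)$ be the number of levels $\varepsilon_j\le E$. There is an absolute constant $C$ such that*

$$\big|N(E)-L\,f(E/L)\big|\le C\tag{7}$$

*for all even $L$, all $\lambda>0$ and all $E\ge0$.*

The atom of $\nu$ produces an exactly linear part $f(u)=u/(2\varepsilon)$. In unscaled variables it ends at

$$E_*=2(1-k)I(k')\,L,\qquad j_*=\frac1\pi(1-k)I(k)\,L .\tag{8}$$

This is the true range of the CTM formula.

**Theorem 3.** *Fix $\lambda\ne1$ and $\delta>0$. There is $\kappa>0$ such that for all sufficiently large even $L$*

$$|\varepsilon_j-\varepsilon_j^{\rm CTM}|\le e^{-\kappa L}\quad\text{if }j\le(1-\delta)j_*,$$

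$$\varepsilon_j-\varepsilon_j^{\rm CTM}\ge\kappa L\quad\text{if }j\ge(1+\delta)j_* .$$

Above $E_*$ the mean level spacing is $4\pi I(c)/I'(c)$. This is the CTM spacing of a chain in which $a$ has been replaced by the larger value $c$.

Theorem 2 also controls the many-body spectrum. Define levels $\bar\varepsilon_j$ by $Lf(\bar\varepsilon_j/L)=j+\frac12$, and let $\bar\varrho$ be the free-fermion density matrix built from them.

**Corollary.** *There is an absolute constant $C'$ with the following properties, for all even $L$ and all $\lambda>0$. For every positive Rényi index, the entropies of $\varrho_1$ and $\bar\varrho$ differ by at most $C'\ln2$. For every prescribed discarded weight, the numbers of states which must be kept differ by at most a factor $2^{C'}$.*

*Proof.* For an integer $C'\ge C+1$, (7) gives $\varepsilon_{j+C'}\ge\bar\varepsilon_j$ and $\bar\varepsilon_{j+C'}\ge\varepsilon_j$. Raising a level makes its two-state factor larger in the majorization order, and tensor products preserve this order. Hence $\varrho_1$ majorizes the product of $\bar\varrho$ with $C'$ maximally mixed two-state factors. The same holds with $\varrho_1$ and $\bar\varrho$ exchanged. Both assertions follow. ∎

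## 4 The complete spectrum

This section proves Theorem 2. All constants in it are absolute.

### 4.1 Nodes and measures

Divide the nodes by $1+\lambda$ and write $x^2=1-(1-a^2)\sin^2(\theta/2)$. The range $0\le\theta\le\pi$ then covers the band $[a,1]$. The nodes in $(a,1)$ are given by the well-known condition $\sin(L+1)\theta+\lambda\sin L\theta=0$ [16]. Equivalently,

$$\Theta(\theta)=L\theta+\arg(\lambda+e^{\mathrm i\theta})$$

is a multiple of $\pi$. With $\ell=L+\frac12$ one has $d\Theta/d\theta=\ell\pm a/(2x^2)$, where the upper sign belongs to $\lambda<1$.

The function $\Theta$ is increasing for $\lambda\le1$. For $\lambda>1$ it is concave, with $\Theta(\pi)=L\pi$. Counting solutions shows that $x_i$ corresponds to $\Theta=i\pi$. The only possible exception is $x_L$, which may lie in $(0,a]$ if $\lambda>1$.

On the band define the measures

$$\sigma=\frac\ell\pi\,d\theta=\frac{2\ell}{\pi}\frac{x\,dx}{\sqrt{(x^2-a^2)(1-x^2)}},\qquad \eta=\pm\frac{a\,d\theta}{2\pi x^2},\qquad\vartheta=\sigma+\eta .$$

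Then $\vartheta[x_i,1]=i$ for the nodes in $(a,1)$, and $|\eta|$ has mass at most $\frac12$. So the number of nodes in any interval differs from its $\sigma$-measure by $O(1)$.

Potentials are taken with the Green function of the right half-plane,

$$g(x,y)=\ln\Big|\frac{x+y}{x-y}\Big|,\qquad U^m(x)=\int g(x,y)\,dm(y).$$

Note that $\ln|B_Y(x)|=-\sum_{y\in Y} g(x,y)$, and that $g(x,y)\ge2y/x$ for $y<x$.

Let $\omega_r=dy/\sqrt{(y^2-r^2)(1-y^2)}$ on $[r,1]$. This is the classical equilibrium measure of Zolotarev's problem [17]. It has mass $I'(r)$, and its potential equals $\pi I(r)$ on $[r,1]$ and is smaller elsewhere.

Substituting $y=r^2\cos^2\phi+a^2\sin^2\phi$ turns (5) into

$$\nu[a,r]=\frac1\pi\int_{a^2}^{r^2}\frac{\sqrt y\,dy}{\sqrt{(y-a^2)(r^2-y)}}.$$

Abel's inversion formula therefore gives

$$\frac{x}{\sqrt{x^2-a^2}}=\int_{[a,x)}\frac{d\nu(r)}{\sqrt{x^2-r^2}},\qquad x>a.\tag{9}$$

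Thus $\sigma=\frac{2\ell}\pi\int_{r<1}\omega_r\,d\nu(r)$. Comparing masses gives $f(u_{\max})=\frac12$.

Now fix $t$ with $0<2t/\ell<u_{\max}$. Let $\nu_1$ be the initial piece belonging to $u=2t/\ell$, and put $\Phi=\frac{2\ell}\pi\int\omega_r\,d\nu_1(r)$. Then

$$U^\Phi\le t,\qquad U^\Phi=t\ \text{ on }[c,1],\qquad |\Phi|=2\ell f(2t/\ell),\tag{10}$$

where $|\Phi|$ is the total mass. Moreover $\Phi=(1-q)\sigma$, where $q=0$ on $[a,c]$ and

$$1-q=\sqrt{\frac{s-a^2}{s}}\int\frac{d\nu_1(r)}{\sqrt{s-r^2}},\qquad s=x^2>c^2.\tag{11}$$

By (9), $0<q\le1$ for all $s>c^2$.

Let $A$ be a large absolute constant, to be fixed in Section 4.3. We may assume $L>A$, since (7) is otherwise trivial. Put

$$a_1=\max(a,A/L),\qquad c_1=\max(c,A/L).$$

Since $x\ge\cos(\theta/2)$, the $\sigma$-measure of $(0,A/L]$ is at most $2A$.

### 4.2 Three estimates

**(E1)** Suppose a signed measure gives mass $O(1)$ to every interval, and suppose that $y_0$ separates its support from $x$. Then its potential at $x$ is $O(g(x,y_0))$. This holds because $g(x,y)$ is positive and monotone in $y$ on each side of $x$.

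**(E2)** For $a<x\le1$,

$$U^{|\eta|}(x)\le C\sqrt{a/x}+\tfrac12g(x,a)\le\ln2+O(g(x,a)).$$

For $a=0$ there is nothing to prove. For $a>0$, the map $y\to a/y$ preserves $g$ and turns $2|\eta|$ into $d\theta/\pi$. For $x'$ in the band, the averages of $\ln y^2$ and $\ln|x'^2-y^2|$ with respect to $d\theta/\pi$ are $\ln\frac{(1+a)^2}4$ and $\ln\frac{1-a^2}4$. Hence

$$2U^{|\eta|}(x)=g(1,a)+\frac2\pi\int_0^\pi\ln\Big(1+\frac{a}{xy}\Big)d\theta .$$

The first inequality now follows from $g(1,a)\le g(x,a)$, $\ln(1+v)\le\sqrt v$ and $y\ge\cos(\theta/2)$. The second follows from $g(x,a)\ge2a/x$.

**(E3)** For $c_1<x\le1$, the potential of $(1-q)|\eta|$ is $O(g(x,c_1))$.

Indeed, $\nu_1$ has mass at most $c$, so (11) gives $1-q\le2c/y$ at every point $y$ of the band. For $y\le x/2$ one has $g(x,y)\le3y/x$, and for $y\ge x/2$ one has $1-q\le4c/x$. The potential is therefore at most $(c/x)(3+4U^{|\eta|}(x))$, and (E2) applies.

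### 4.3 Replacing measures by zeros

Introduce

$$\alpha=(1-q/2)\,\vartheta,\qquad\beta=(q/2)\,\vartheta .$$

Let $(m,y_0)$ be one of the pairs $(\alpha,c_1)$, $(\beta,c_1)$, $(\vartheta,a_1)$, with $m$ restricted to $[y_0,1]$. There $a/(2\ell x^2)\le1/(2A)$, so $m$ is positive. Write $m(x)=m[x,1]$. Let $B_m$ be the product $B_Y$ whose zeros are the points of $(y_0,1)$ where $m(y)$ is a half-integer.

**Lemma 2.** *If $A$ is large enough, then for $y_0<x<1$*

$$B_m(x)=2\cos(\pi m(x))\,\exp\big[-U^m(x)+O(g(x,y_0))\big].$$

*Proof.* In the three cases $m=p\,\vartheta$, with $p=1-q/2$, $q/2$ and $1$. We continue $m$ into the sector $s=y_0^2+\tau e^{\mathrm i\psi}$, where $\tau\ge0$ and $0\le\psi\le\pi/4$. Put

$$W(s)=\int_1^s 2p(s')\Big(\ell\pm\frac a{2s'}\Big)\frac{ds'}{R(s')},\qquad R(s)=\sqrt{(s-a^2)(s-1)}.$$

Then $W(x^2)=2\pi\mathrm i\,m(x)$ for $y_0\le x\le1$, and $W>0$ for real $s>1$.

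*Step 1: the function $q$.* In the sector with $y_0=c_1$,

$$0\le\arg q\le\frac\pi4,\qquad|q|\ge\frac{|s-c^2|}{3|s|},\qquad|1-q|\le2^{1/4}.\tag{12}$$

The last bound follows by comparing (11) at $s$ and at ${\rm Re}\,s$. If $\nu_1=x_0\delta_a$, the first two follow from

$$q=\frac{\sqrt s-x_0}{\sqrt s}=\frac{s-x_0^2}{\sqrt s\,(\sqrt s+x_0)}.$$

Otherwise, subtract (11) from the same expression with the full measure $\nu$, which equals one by (9). Inserting the density of $\nu$ and $r^2=c^2+v(s-c^2)$ gives

$$q=\frac1\pi\int_0^1\frac{dv}{\sqrt{1-v}}\int_0^{\pi/2}d\phi\,\cos^2\phi\,\Big[\frac{s-a^2}{s}\cdot\frac{s-c^2}{r^2\cos^2\phi+a^2\sin^2\phi}\Big]^{1/2}.$$

Both fractions in the bracket have arguments in $[0,\pi/4]$. Their product has modulus at least $|s-c^2|^2/|s|^2$, and the weights integrate to $\frac12$. This proves (12).

*Step 2: growth of ${\rm Re}\,W$.* On the ray $\psi=\pi/4$, the arguments of $s$, $s-a^2$ and $s-r^2$ (for $r\le y_0$) lie in $[0,\pi/4]$. The argument of $s-1$ lies in $[\pi/4,\pi]$. By (11) and (12) it follows that

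$$\Big|\arg\frac{e^{\mathrm i\pi/4}}{R}\Big|\le\frac{3\pi}8,\qquad\Big|\arg\frac{q\,e^{\mathrm i\pi/4}}{R}\Big|\le\frac{3\pi}8,\qquad{\rm Re}\,\frac{(1-q)e^{\mathrm i\pi/4}}{R}\ge0 .$$

Since $1-q/2=\frac12+\frac12(1-q)$, in all three cases ${\rm Re}(p\,e^{\mathrm i\pi/4}/R)$ is at least a fixed positive multiple of $|p/R|$. The factor $1\pm a/(2\ell s)=1+O(1/A)$ does not change this for large $A$.

Furthermore, $|p|\ge\tau/(6(y_0^2+\tau))$, $|R|\le(y_0^2+\tau)/y_0$ and $\ell y_0\ge A$. We can therefore fix $A$ such that

$$\frac{d\,{\rm Re}\,W}{d\tau}\ge\frac{4\tau}{(y_0^2+\tau)^2}\ge\frac{2\tau}{y_0^4+\tau^2}.$$

Integration gives

$${\rm Re}\,W\ge\ln(1+\tau^2/y_0^4)\quad\text{on the ray.}\tag{13}$$

At infinity $dW/ds=O(L/|s|)$, so ${\rm Re}\,W\to\infty$ throughout the sector. By the minimum principle, ${\rm Re}\,W>0$ in its interior. Hence $\Lambda(y)=\ln(1+e^{-W(y^2)})$ is analytic there.

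*Step 3: an exact formula.* Let $n(y)$ be the number of zeros of $B_m$ above $y$. Apart from the jump points, $n(y)-m(y)={\rm Im}\,\Lambda(y)/\pi$ on $(y_0,1)$, while $\Lambda$ is real for $y>1$. Put $dG=2x\,dy/(x^2-y^2)$. If $x$ is not a zero of $B_m$, partial integration gives

$$-\ln|B_m(x)|-U^m(x)=O(g(x,y_0))+\frac1\pi\,{\rm Im}\ {\rm PV}\!\!\int_{y_0}^\infty\Lambda\,dG .$$

Now move the contour to the ray. The logarithmic singularities of $\Lambda$ are integrable, and the arc at infinity does not contribute. The half residue at $y=x$ involves ${\rm Re}\,\Lambda(x)=\ln|2\cos\pi m(x)|$. One obtains

$$\ln|B_m(x)|=\ln|2\cos\pi m(x)|-U^m(x)-\frac1\pi{\rm Im}\int_{\rm ray}\Lambda\,dG+O(g(x,y_0)).$$

*Step 4: the integral along the ray.* Put $d=x^2-y_0^2$. By (13) and the position of the ray,

$$|{\rm Re}\,\Lambda|\le\ln\Big(1+\frac{y_0^4}{\tau^2}\Big),\qquad|{\rm Im}\,\Lambda|\le\frac\pi2\min\Big(1,\frac{y_0^4}{\tau^2}\Big),\qquad|dG|\le\frac{Cx\,d\tau}{\sqrt{y_0^2+\tau}\,(d+\tau)} .$$

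The part $\tau\ge y_0^2$ contributes $O(y_0/x)$. So does the part $\tau\le y_0^2$ if $d\ge y_0^2$.

If $d<y_0^2$, write $G=2\ln(x+y)-\ln(x^2-s)$. For $\tau\le y_0^2$ this gives

$$|{\rm Im}\,dG|\le C\Big(\frac1{y_0^2}+\frac d{(d+\tau)^2}\Big)d\tau .$$

Hence $|{\rm Im}\,\Lambda||dG|+|{\rm Re}\,\Lambda||{\rm Im}\,dG|$ integrates to $O(1+\ln(y_0^2/d))$. This is $O(g(x,y_0))$, because $g(x,y_0)\ge\ln(4y_0^2/d)$.

Finally, $B_m(x)$ has the sign $(-1)^{n(x)}$, which is also the sign of $\cos\pi m(x)$. ∎

### 4.4 Test functions

At a node $x_i>c_1$ one has $\alpha(x_i)+\beta(x_i)=i$. The two cosines in Lemma 2 therefore agree up to the factor $(-1)^i$. If they vanish, the node is a zero of both $B_\alpha$ and $B_\beta$ and may be ignored in Lemma 1.

Let $B_0$ be any product $B_Y$ with zeros in $(0,c_1]$ whose number in every subinterval differs from its $\Phi$-measure by $O(1)$. On $[c_1,1]$ we have $\alpha-\beta=\Phi+(1-q)\eta$. Lemma 2, (E1), (E3) and (10) then give

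$$(-1)^i\,\frac{B_0B_\alpha}{B_\beta}(x_i)=\exp\big[-t+O(g(x_i,c_1))\big],\qquad x_i>c_1.\tag{14}$$

The errors can be removed with a bounded number of factors $T_y(z)=(z-y)/(z+y)$, since $|T_y(x)|=e^{-g(x,y)}$. Below we use that $\sigma-\Phi$ has mass at most $2A$ on $[a,c_1]$.

*Upper bound.* Take as zeros of $B_0$ all nodes $x_i\le c_1$. For a sufficiently large constant $K$, the function

$$B=T_{c_1}^{K}\,B_0B_\alpha/B_\beta$$

satisfies $0\le(-1)^iB(x_i)\le e^{-t}$ at the nodes. Its number of zeros is

$$Z=\sigma[a,c_1]+\tfrac12(\sigma+\Phi)[c_1,1]+O(1)=M+\tfrac12|\Phi|+O(1).$$

By Theorem 1, exactly $M+\#\{\varepsilon_j<2t\}$ eigenvalues of $\Gamma$ exceed $e^{-t}$. Lemma 1(a) gives

$$\#\{\varepsilon_j<2t\}\le\tfrac12|\Phi|+O(1).\tag{15}$$

*Lower bound.* Now take as zeros of $B_0$ those of $B_\vartheta$ in $(a_1,c_1]$. Then (14) holds again. The $O(1)$ nodes in $(0,a_1]$, and a possible node at $c_1$, are treated as exceptional.

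There remain the nodes in $(a_1,c_1)$. They can occur only if $c_1=c$. For them, apply Lemma 2 to $B_\vartheta$, where now $|\cos\pi\vartheta(x_i)|=1$. Apply (E1) to the zeros of $B_\alpha$, $B_\beta$ and $B_\vartheta$ above $c$. This yields

$$\ln\Big|\frac{B_0B_\alpha}{B_\beta}(x_i)\Big|=\ln2-U^{\tilde\Phi}(x_i)+O\big(g(x_i,a_1)+g(x_i,c_1)\big),$$

where $\tilde\Phi$ is $(1-q)\vartheta$ restricted to $[a_1,1]$. By (10) and (E2),

$$U^{\tilde\Phi}(x_i)\le U^\Phi(x_i)+U^{|\eta|}(x_i)\le t+\ln2+O(g(x_i,a_1)).$$

The signs of $B_0B_\alpha/B_\beta$ alternate at these nodes too. A possible mismatch with the signs above $c_1$ is corrected by an odd power of $T_{c_1}$. Thus, for a large constant $K$ of suitable parity,

$$B=\frac{B_0B_\alpha}{B_\beta\,T_{c_1}^{K}\,T_{a_1}^{2K}}$$

satisfies $(-1)^iB(x_i)\ge e^{-t}$ at all non-exceptional nodes. Its number of poles in the right half-plane is

$$P=\tfrac12(\sigma-\Phi)[c_1,1]+O(1)=M-\tfrac12|\Phi|+O(1).$$

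Exactly $M-N(2t)$ eigenvalues of $\Gamma$ lie below $e^{-t}$, so Lemma 1(b) gives

$$N(2t)\ge\tfrac12|\Phi|-O(1).\tag{16}$$

Equations (10), (15) and (16) show that $N(E)=\ell f(E/\ell)+O(1)$. Monotonicity extends this to all $E\ge0$. Concavity gives $0\le f-uf'\le\frac12$, so replacing $\ell$ by $L$ changes the main term by at most $\frac14$. This proves Theorem 2. ∎

## 5 The equidistant part

We now prove Theorem 3. Constants may depend on $\lambda$ and $\delta$.

The second assertion follows from Theorem 2, which gives $j+1\le Lf(\varepsilon_j/L)+C$. Indeed, $f^{-1}(y)-2\varepsilon y$ is positive and increasing for $y>j_*/L$.

For the first assertion put $n=\varepsilon_j^{\rm CTM}/\varepsilon$. With $Q(z)=\sqrt{(z^2-a^2)(z^2-1)}$, define

$$w=\exp\Big(-\frac{\pi}{I'(a)}\int_1^z\frac{dz}{Q}\Big),\qquad\zeta=\exp\Big(-\int_1^z\frac{2z\,dz}{Q}\Big),\qquad F=\frac{\zeta^L(\lambda+\zeta)}{(1+\lambda)z}.$$

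The function $w$ maps the right half-plane, slit along $[a,1]$, conformally onto the annulus $e^{-\varepsilon/2}<|w|<1$ [17]. The imaginary axis goes to the inner circle. The two sides of the slit go to the unit circle, with $w(1)=1$ and $w(a)=-1$.

On the upper half of this circle, $\zeta=e^{\mathrm i\theta}$ and $F=e^{\mathrm i\Theta}$. Thus $F=(-1)^i$ at the nodes in the band. The winding number of $F$ is $L'=L+1$ for $\lambda<1$ and $L'=L$ for $\lambda>1$. In both cases $L'\pm n$ is even. All functions continue across the circle, with $z(1/w)=z(w)$ and $F(1/w)=1/F(w)$.

The threshold (8) enters through

$$\frac{d\ln\zeta}{d\ln w}=\frac{2I'(a)}\pi\,z\ \ge\ \frac{2aI'(a)}{\pi}=\frac{2j_*}{L}\qquad\text{for }|w|=1 .$$

We have $n\le2(1-\delta)j_*+1$, and $(\lambda+\zeta)/z$ is analytic and nonzero near the circle. Hence there are $r\in(e^{-\varepsilon/2},1)$ and $\kappa_1>0$, independent of $L$ and $j$, such that for large $L$

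$${\rm Re}\,\frac{d\ln(Fw^{\pm n})}{d\ln w}\ge\kappa_1L,\qquad r\le|w|\le1 .$$

So $|Fw^{\pm n}|\le|w|^{\kappa_1L}$ in this ring, and the phase of $Fw^{\pm n}$ increases strictly along the unit circle. The equation $Fw^{\pm n}=1$ therefore has exactly $L'\pm n$ solutions in the ring. They are simple, lie on the unit circle and include $w=\pm1$.

Consider

$$\varphi=\frac{1-Fw^n}{F-w^n}.$$

It is invariant under $w\to1/w$, and is thus a meromorphic function of $z$ near the band, real on the band. The zeros of numerator and denominator at $w=\pm1$ cancel. The remaining ones give lists $Y$ and $Y'$ of points in $(a,1)$, with

$$Z=\tfrac12(L'+n)-1,\qquad P=\tfrac12(L'-n)-1$$

entries. At each node in the band, either $\varphi=F=(-1)^i$, or the node belongs to both lists.

Put $B=B_Y/B_{Y'}$ and

$$V_1=\ln|B/\varphi|+\frac{n\varepsilon}2,\qquad V_2=\ln|Bw^n|+\frac{n\varepsilon}2 .$$

The function $V_1$ is harmonic in the region $|w|>r$ of the $z$-plane, including the band. The function $V_2$ is harmonic in the annulus and vanishes on its inner circle, where $|B|=1$. On the circles $|w|=r$ and $|w|=\sqrt r$ they differ by at most $\Delta=Cr^{\kappa_1L/2}$.

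Let $V_*$ be the maximum of $|V_1|$ on $|w|=r$. The maximum principle for $V_1$ gives $|V_2|\le V_*+\Delta$ on $|w|=\sqrt r$. The maximum principle for $V_2$ then gives

$$V_*\le\chi\,(V_*+\Delta)+\Delta,\qquad\chi=\frac{\ln r+\varepsilon/2}{\ln\sqrt r+\varepsilon/2}<1 .$$

Hence $V_1=O(\Delta)$ on the band. Since $B/\varphi$ has a fixed sign there, we can choose the sign of $B$ such that

$$(-1)^iB(x_i)=e^{-n\varepsilon/2+O(\Delta)}\tag{17}$$

at all nodes in the band which are not common to both lists.

It remains to apply Lemma 1. In decreasing order, the eigenvalue $e^{-\varepsilon_j/2}$ of $\Gamma$ is preceded by $M+j$ eigenvalues and followed by $M-j-1$.

1. **$\lambda<1$.** All nodes lie in the band, $Z=M+j$ and $P=M-j-1$. The two parts of Lemma 1 and (17) give $\varepsilon_j=n\varepsilon+O(\Delta)$.

2. **$\lambda>1$.** Here $Z=M+j-1$ and $P=M-j-1$. The unscaled nodes are the singular values of the bidiagonal matrix with entries $1$ and $\lambda$. The test vector $(1,-1/\lambda,1/\lambda^2,\dots)$ shows that $x_L\le\lambda^{1-L}$, so this node lies below the band.

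   In Lemma 1(a) we count $x_L$ as exceptional, so that $Z+X=M+j$. For Lemma 1(b) note that $|B(x_L)|=1+O(Lx_L)$, while $e^{-n\varepsilon/2}\le1$. If the sign of $B(x_L)$ is wrong, multiply $B$ by $T_y$ with $y=\sqrt{x_L}$. This reverses the sign at $x_L$ only, changes all moduli by $1+O(\sqrt{x_L})$, and leaves $P$ unchanged. Thus $\varepsilon_j=n\varepsilon+O(\Delta+\lambda^{-L/2})$.

Both errors are exponentially small in $L$, which proves Theorem 3. ∎

## 6 Conclusion

We have determined the half-chain spectrum of the finite transverse Ising chain up to a bounded shift of the level index, uniformly in the length and the coupling. The CTM spectrum is its initial linear part, with a sharp end point. By the corollary, the number of states needed for a given discarded weight is known in advance up to a constant factor. Since $J$ is also the matrix of a dimerized hopping chain with $2L$ sites, the results hold for that model too, with levels $\pm\varepsilon_j$.

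The flattening at the lower end of the spectra in [2] was attributed there to two possible causes, geometry and truncation. Since $f$ is concave, the finite geometry makes the spectrum steeper. For the example $\lambda=0.8$, $L=120$ of [2], formula (8) gives $j_*\approx15$ and $E_*\approx84$. The corresponding weights are below $10^{-36}$, whereas the flattening was seen near $10^{-14}$. This points to a numerical origin.

The critical point and the crossover to it are contained in (7). For $\lambda=1$ the atom is absent and $d\nu=(2/\pi)\,dr$. For $E\ll L$ this gives

$$Lf(E/L)\simeq\frac{E}{2\pi^2}\Big(\ln\frac{16L}{E}+1\Big),$$

which agrees with the rescaled Slepian formula proposed in [8]. At the other end, $u_{\max}=16G/\pi\approx4.665$, where $G$ is Catalan's constant. This is twice the slope $2.333$ fitted in [8] for the largest level of a half ring, as the relation between ring and chain suggests. For small $a>0$, the mean spacing is about $2\pi^2/\ln(4/a)$ up to $E_*$. Beyond that, $a$ is replaced by a number of order $E/L$.

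Two limitations remain. First, we have not evaluated the constant in (7). A bounded error in the index also does not fix the individual lowest levels at criticality, and it bounds the last few levels only from below. Second, the proofs use free fermions. Whether the finite $XXZ$ chain, the other model of [2], has a similar sharp threshold is open.
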